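# A short proof of Peherstorfer's characterization of positive quadrature on the unit circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peherstorfer gave three descriptions of the positive $n$-point quadrature rules on the unit circle that are exact for Laurent polynomials of degree at most $n-1-m$. We prove his theorem in full by Lagrange interpolation. A single interpolation condition turns orthogonality into a bound on the degree of a polynomial, and turns positivity of the weights into the location of its zeros. The proof quotes no result on orthogonal polynomials, moment problems or Schur functions.

## 1. The theorem

Let $\mathbb D$ be the open unit disc and $\mathbb T$ the unit circle. For a polynomial $f$ of degree $d$, put $f^*(z)=z^d\,\overline{f(1/\bar z)}$. Then $(fg)^*=f^*g^*$, and $f^*=z^d\bar f$ on $\mathbb T$. We use three terms.

- A polynomial is *stable* if it is monic and all its zeros lie in $\mathbb D$. The constant $1$ is stable.
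- Let $\nu$ be a probability measure on $\mathbb T$. A monic polynomial of degree $k$ is *$\nu$-orthogonal* if it is orthogonal to $1,\dots,z^{k-1}$ for $\langle f,g\rangle_\nu=\int f\bar g\,d\nu$.
- A *chain* is a finite sequence $P_0,\dots,P_k$ generated by the Szegő recurrence
$$P_0=1,\qquad P_{j+1}=zP_j-b_jP_j^*,\qquad |b_j|<1 .$$
Its *coefficients* are the numbers $b_j=-P_{j+1}(0)$.

Fix integers $0\le m\le n-1$ and put $r=n-1-m$. Let $\sigma$ be a probability measure on $\mathbb T$ with at least $r+1$ points in its support, and let $c_k=\int z^{-k}d\sigma$. The $\sigma$-orthogonal polynomials $\Phi_0,\dots,\Phi_r$ form a chain (see Lemma 2). Call its coefficients $a_0,\dots,a_{r-1}$.

**Theorem** (Peherstorfer [9, Theorem 3.1]). *For a monic polynomial $W$ of degree $n$, the following are equivalent.*

**(a)** *$W$ has $n$ distinct zeros $z_1,\dots,z_n\in\mathbb T$, and there are weights $\mu_1,\dots,\mu_n>0$ with*
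$$\sum_{s=1}^n\mu_sz_s^{-k}=c_k\qquad(|k|\le r).$$

**(b)** *$W=z\tilde\Phi_{n-1}+\eta\tilde\Phi_{n-1}^*$ for some $\eta\in\mathbb T$ and some chain $\tilde\Phi_0,\dots,\tilde\Phi_{n-1}$ whose first $r$ coefficients are $a_0,\dots,a_{r-1}$.*

**(c)** *$W=zq\Phi_r+\eta q^*\Phi_r^*$ for some $\eta\in\mathbb T$ and some stable $q$ of degree $m$.*

**(d)** *$W=zp+\eta p^*$ for some $\eta\in\mathbb T$ and some stable $p$ of degree $n-1$ such that, as $z\to0$,*
$$\frac{\eta p^*-zp}{\eta p^*+zp}=1+2\sum_{k=1}^{r}c_kz^k+O(z^{r+1}).$$

In [9], $W$ is written from the outset as $\prod_s(z-e^{i\varphi_s})$. Here nothing is assumed about its zeros in (b), (c) or (d).

## 2. Earlier work and what is new

The case $m=0$ is the classical Szegő quadrature theorem [4, 5]. Peherstorfer treated rules on an interval in [8] and proved the theorem above in [9]. Polynomials of the form (c) were studied further in [1]. I know of no earlier proof of the full theorem that is simpler than the one in [9], which uses the following tools.

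| Step in [9] | Tools |
|---|---|
| (a)⇒(b) | Polynomials of the second kind, and Geronimus's expansion of the associated rational functions |
| (b)⇒(a) | Existence of a measure with prescribed recurrence coefficients, and the Szegő quadrature theorem |
| (b)⇔(c) | Induction along a second, reversed recurrence, and the theorem that every stable polynomial ends a chain |
| (c)⇒(d) | Zero location, positivity and approximation results involving second-kind polynomials, and the maximum principle |
| (d)⇒(c) | Geronimus's parametrization of Carathéodory functions with prescribed initial coefficients |
| (a)⇔(d) | Partial fractions, interlacing of zeros, and the argument principle |

As Peherstorfer notes, some of these steps are redundant. Any sufficient selection, however, must cross in both directions between the moment conditions (a), (d) and the polynomial conditions (b), (c). Each of his four crossings rests on quoted theory.

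**What is new** is the proof, and specifically the way it makes this crossing. We link the weights directly to $q$ by the condition
$$\frac{q(z_s)}{W'(z_s)}=\text{const}\cdot\mu_s\,\overline{\Phi_r(z_s)} .$$
It can be solved for $q$ or for the weights, so it gives both directions. The same condition with $\tilde\Phi_{n-1}$ in place of $\Phi_r$ gives (b). This is Proposition 3. Of the tools in the table, only partial fractions remain. In particular, the case $m=0$ is proved along with the others instead of being assumed.

**Credit for the ingredients.** The two lemmas of Section 3 are known, and their short proofs are included. Lemma 1 and formula (3) are the partial fraction theorem of Daepp, Gorkin and Mortini [3], together with its converse; see [7, Theorem B and the discussion after it]. Lemma 2 is the textbook Szegő recurrence and its inverse [10].

Reweighting a measure by the squared modulus of an orthogonal polynomial is the idea behind Khrushchev's formula [6], and the forward half of Proposition 3 can be viewed as a finite form of that formula. Martínez-Finkelshtein, Simanek and Simon [7] obtain the partial fraction theorem from Khrushchev's formula, whereas we argue in the opposite direction. Expressing discrete orthogonality through Lagrange coefficients is classical; see [2] for a recent use in a related inverse problem. The series expansion used for (a)⇔(d) is the one in [9].

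## 3. Two elementary lemmas

If $P=\prod(z-w)$, then $P^*=\prod(1-\bar wz)$. The identity $|z-w|^2-|1-\bar wz|^2=(|z|^2-1)(1-|w|^2)$ therefore shows that a stable $P$ satisfies
$$|P^*|\le|P|\ne0\quad\text{for }|z|\ge1,\qquad\quad |P|\le|P^*|\neq0\quad\text{for }|z|\le1. \tag{1}$$

If $W$ is monic of degree $n$ with distinct zeros $z_1,\dots,z_n$, put $W_s=W/(z-z_s)$. Lagrange's formula says that
$$f=\sum_{s=1}^n\frac{f(z_s)}{W'(z_s)}\,W_s\qquad(\deg f<n). \tag{2}$$
The coefficients in (2) sum to $1$ exactly when $f$ is monic of degree $n-1$.

**Lemma 1.** *For monic polynomials $W$ and $P$ of degrees $n$ and $n-1$, the following are equivalent.*

(i) *$P$ is stable and $W=zP+\eta P^*$ for some $\eta\in\mathbb T$.*

(ii) *$W$ has $n$ distinct zeros $z_s\in\mathbb T$, and $\lambda_s:=P(z_s)/W'(z_s)>0$ for every $s$.*

*Proof.* (i)⇒(ii). By (1), $|zP|\ne|P^*|$ off $\mathbb T$, so every zero $\zeta$ of $W$ lies on $\mathbb T$. Differentiating $W$ and using $\eta P^*(\zeta)=-\zeta P(\zeta)\neq0$, we get
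$$\frac{W'(\zeta)}{P(\zeta)}
=1+\frac{\zeta P'(\zeta)}{P(\zeta)}-\frac{\zeta (P^*)'(\zeta)}{P^*(\zeta)}
=1+\sum_{w}\Big(\frac{\zeta}{\zeta-w}+\frac{\bar w}{\bar\zeta-\bar w}\Big)
=1+\sum_{w}\frac{1-|w|^2}{|\zeta-w|^2}, \tag{3}$$
where $w$ runs over the zeros of $P$ with multiplicity. This is positive, so $\zeta$ is a simple zero and (ii) holds.

(ii)⇒(i). By (2), $P=\sum\lambda_sW_s$ and $\sum\lambda_s=1$. Put $\eta=\prod_j(-z_j)$. Since $-z_j(1-\bar z_jz)=z-z_j$, we have $\eta W_s^*=-z_sW_s$. Hence
$$zP+\eta P^*=\sum_s\lambda_s(z-z_s)W_s=W .$$
Stability is the Gauss–Lucas argument. We have $P(z_s)\neq0$ by hypothesis. At any other point with $|z|\ge1$, every term of $zP/W=\sum_s\lambda_s/(1-z_s/z)$ has positive real part, so $P(z)\ne0$. ∎

**Lemma 2.** *Let $\nu$ be a probability measure on $\mathbb T$.*

(i) *Every member of a chain is stable.*

(ii) *If $\nu$ has at least $k+1$ points in its support, then the $\nu$-orthogonal polynomials of degrees $0,\dots,k$ exist, are unique, and form a chain.*

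(iii) *If the last member of a chain is $\nu$-orthogonal, then so is every member.*

*Proof.* (i) If $P_j$ is stable, then $|b_jP_j^*|<|zP_j|$ for $|z|\ge1$ by (1). So $P_{j+1}$ is stable.

For the other parts, let $V_j=\operatorname{span}(z,\dots,z^j)$, with $V_0=\{0\}$. For monic $P$ of degree $j$ we have $\langle zP,z^i\rangle_\nu=\langle P,z^{i-1}\rangle_\nu$ and $\langle P^*,z^i\rangle_\nu=\langle z^{j-i},P\rangle_\nu$. Thus
$$P\text{ is }\nu\text{-orthogonal}\iff zP\perp V_j\iff P^*\perp V_j .$$

(ii) The inner product is definite on polynomials of degree at most $k$, so Gram–Schmidt gives unique $P_0,\dots,P_k$. For $j<k$, put $b_j=-P_{j+1}(0)$. Then $P_{j+1}-zP_j+b_jP_j^*$ lies in $V_j$ and is orthogonal to $V_j$, so it is zero. Since $P_{j+1}\perp P_j^*$, Pythagoras gives $\|P_j\|^2=\|P_{j+1}\|^2+|b_j|^2\|P_j\|^2$. Hence $|b_j|<1$.

(iii) The recurrence gives $P_{j+1}^*=P_j^*-\bar b_jzP_j$, and so
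$$(1-|b_j|^2)\,zP_j=P_{j+1}+b_jP_{j+1}^* .$$
If $P_{j+1}$ is $\nu$-orthogonal, the right side is orthogonal to $V_j$. Then $P_j$ is $\nu$-orthogonal too. ∎

## 4. The key step

**Proposition 3.** *Let $W$ be monic of degree $n$, and let $\Phi$ be stable of degree $k<n$. The following are equivalent.*

(i) *$W$ has $n$ distinct zeros $z_s\in\mathbb T$, and $\Phi$ is $\mu$-orthogonal for some probability measure $\mu=\sum_s\mu_s\delta_{z_s}$ with all $\mu_s>0$.*

(ii) *$W=zq\Phi+\eta q^*\Phi^*$ for some $\eta\in\mathbb T$ and some stable $q$ of degree $n-1-k$.*

*Proof.* In either case $W$ has $n$ distinct zeros $z_s\in\mathbb T$; in case (ii) this is Lemma 1 with $P=q\Phi$. Consider the following condition on weights $\mu_s$, a constant $h>0$ and a polynomial $q$ of degree less than $n$:
$$h\,\frac{q(z_s)}{W'(z_s)}=\mu_s\overline{\Phi(z_s)}\qquad(s=1,\dots,n). \tag{4}$$
Since $\Phi(z_s)\ne0$, it is equivalent to
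$$h\,\frac{(q\Phi)(z_s)}{W'(z_s)}=\mu_s|\Phi(z_s)|^2\qquad(s=1,\dots,n). \tag{5}$$
By (2) and the geometric series, it implies
$$h\,\frac{q(t)}{W(t)}=\sum_s\frac{\mu_s\overline{\Phi(z_s)}}{t-z_s}
=\sum_{j\ge0}\frac{\langle z^j,\Phi\rangle_\mu}{t^{j+1}}\qquad(|t|>1). \tag{6}$$

(i)⇒(ii). Take $h=\langle z^k,\Phi\rangle_\mu=\|\Phi\|_\mu^2>0$, and define $q$ by the interpolation conditions (4). The series in (6) begins with $h\,t^{-k-1}$, so $q$ is monic of degree $n-1-k$. By (5), $P=q\Phi$ satisfies Lemma 1(ii). Hence $q\Phi$ is stable, so $q$ is stable, and $W=zq\Phi+\eta q^*\Phi^*$.

(ii)⇒(i). By Lemma 1, the numbers $(q\Phi)(z_s)/W'(z_s)$ are positive. Define $\mu_s>0$ by (5), choosing $h>0$ so that $\sum\mu_s=1$. The left side of (6) is $O(t^{-k-1})$ at infinity, so $\langle z^j,\Phi\rangle_\mu=0$ for $0\le j<k$. ∎

## 5. Proof of the theorem

By Lemma 2(i), Proposition 3 applies to any member of a chain that has degree less than $n$.

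**(a) implies (b) and (c).** Let $\mu=\sum\mu_s\delta_{z_s}$, which has mass $c_0=1$. By Lemma 2(ii), its orthogonal polynomials $\tilde\Phi_0,\dots,\tilde\Phi_{n-1}$ form a chain. By (a), $\mu$ and $\sigma$ define the same inner product on polynomials of degree at most $r$. So $\tilde\Phi_j=\Phi_j$ for $j\le r$, and the first $r$ coefficients of the chain are $a_0,\dots,a_{r-1}$. Proposition 3 with $\Phi=\Phi_r$ gives (c). With $\Phi=\tilde\Phi_{n-1}$, where necessarily $q=1$, it gives (b).

**Each of (b) and (c) implies (a).** Apply Proposition 3, with $\Phi=\tilde\Phi_{n-1}$ and $q=1$ in case (b), and with $\Phi=\Phi_r$ in case (c). It gives a probability measure $\mu$, with positive masses at the $n$ distinct zeros $z_s\in\mathbb T$ of $W$, for which $\Phi$ is orthogonal. In both cases $\Phi$ ends a chain that begins with $\Phi_0,\dots,\Phi_r$. By Lemma 2(iii) these polynomials are all $\mu$-orthogonal. Therefore
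$$\int\Phi_j\,d\mu=\int\Phi_j\,d\sigma\qquad(0\le j\le r),$$
both sides being $1$ for $j=0$ and $0$ otherwise. By linearity $\mu$ and $\sigma$ agree on $1,z,\dots,z^r$, and by conjugation on $z^{-1},\dots,z^{-r}$. This is (a).

**(a) is equivalent to (d).** Both conditions imply that $W$ has $n$ distinct zeros $z_s\in\mathbb T$; for (d) this is Lemma 1. By (2) and Lemma 1, the formula $p=\sum\mu_sW_s$ matches the positive weights of sum $1$ with the stable $p$ of degree $n-1$ such that $W=zp+\eta p^*$ for some $\eta\in\mathbb T$. For such a pair and $|z|<1$,
$$\frac{\eta p^*-zp}{\eta p^*+zp}=1-\frac{2zp}{W}
=1+2\sum_s\frac{\mu_s\,z}{z_s-z}
=1+2\sum_{k\ge1}\Big(\sum_s\mu_sz_s^{-k}\Big)z^k .$$
So the expansion in (d) holds exactly when $\sum_s\mu_sz_s^{-k}=c_k$ for $1\le k\le r$. The equation for $k=0$ is $\sum\mu_s=1$, and those for negative $k$ follow by conjugation. ∎

## 6. The weights

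The proof also identifies the rule attached to each $q$ in (c). An equivalent formula for the weights is derived in [9, Section 4] by a separate calculation with second-kind polynomials.

**Corollary 4.** *The positive rules with exactly $n$ nodes on $\mathbb T$ that reproduce $c_k$ for $|k|\le r$ correspond bijectively to the pairs $(q,\eta)$, with $q$ stable of degree $m$ and $\eta\in\mathbb T$. The nodes are the zeros of $W=zq\Phi_r+\eta q^*\Phi_r^*$, and the weights are*
$$\mu_s=\frac{\|\Phi_r\|_\sigma^2}{|\Phi_r(z_s)|^2}\left(1+\sum_w\frac{1-|w|^2}{|z_s-w|^2}\right)^{-1},$$
*where $w$ runs over the zeros of $q\Phi_r$ with multiplicity.*

*Proof.* The proof of (c)⇒(a) assigns to $(q,\eta)$ the rule determined by (5), with $\Phi=\Phi_r$, and by $\sum\mu_s=1$. Summing (5) over $s$ gives $h=\|\Phi_r\|_\mu^2=\|\Phi_r\|_\sigma^2$. The formula now follows from (5) and from (3) with $P=q\Phi_r$.

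Every rule arises in this way, because the proof of (a)⇒(c) produces a pair satisfying (5) with the given weights. The pair is unique, because the rule determines $W$, then $\eta=W(0)$, and then $q$ by (4). ∎
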